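\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{alephtheorem}{Theorem}
\renewcommand{\thealephtheorem}{\Alph{alephtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\strata}{\mathcal S}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\Th}{\mathsf{\Theta}}
\newcommand{\Om}{\mathsf{\Omega}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Ispin}{\cI^{3\text{-spin}}}
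\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\title[Negative $r$-spin Relations as Residues]{Negative $r$-spin Relations as Residues: A Short Derivation from the $3$-spin Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genlik and Janda proved that, for every $r\ge2$, the negative $r$-spin relations of Chidambaram--Garcia-Failde--Giacchetto lie in the ideal of Pixton's $3$-spin relations. We give a short and elementary proof of their theorem, carried out entirely in the strata algebra.

Each negative $r$-spin relation is the value at $t=0$ of an explicit graph sum $F(t)$ which vanishes at infinity. The singularities of $F$ occur where two critical points of a function of one variable meet, and the cubic normal form shows that the principal parts there are $3$-spin relations. The residue theorem finishes the proof.
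\end{abstract}

\maketitle

\section{Introduction}

The tautological ring $R^*(\ocM_{g,n})$ is a quotient of the strata algebra $\strata_{g,n}$, which is spanned by stable graphs decorated with $\kappa$- and $\psi$-classes. Pixton \cite{Pi12} proposed a large family of elements of the kernel. Pandharipande--Pixton--Zvonkine \cite{PPZ15} established these relations in cohomology by applying the Givental--Teleman reconstruction \cite{Te12} to Witten's $3$-spin class, and Janda \cite{Ja17} established them in Chow. We write $\Ispin$ for the ideal which they generate.

Extending Norbury's construction \cite{Nor23} for $r=2$, Chidambaram--Garcia-Failde--Giacchetto \cite{CGG25} defined a cohomological field theory (CohFT) $\Th^r$ for each $r\geq2$, together with a deformation $\Th^{r,\epsilon}$ which is semisimple for $\epsilon\neq0$. The deformation is polynomial in $\epsilon$, while its reconstruction in the strata algebra has poles at $\epsilon=0$. The polar coefficients therefore vanish in cohomology. They are the \emph{negative $r$-spin relations}, and they generate an ideal $\cI^{\Th^{r,\epsilon}}$. The following was left open in \cite{CGG25}.

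\begin{question}
Do the negative $r$-spin relations belong to $\Ispin$?
\end{question}

Genlik and Janda \cite{GJ26} showed that they do. The purpose of this paper is to give a simpler proof.

\subsection{Main results}
The following three statements are the main theorem of \cite{GJ26} and its two corollaries.

\begin{alephtheorem}[see Theorem~\ref{thm:main}]\label{ThmA}
For all $r\ge2$ and $2g-2+n>0$, we have $\cI_{g,n}^{\Th^{r,\epsilon}}\subseteq\Ispin_{g,n}$.
\end{alephtheorem}

\begin{alephtheorem}\label{ThmB}
Every negative $r$-spin relation vanishes in the Chow ring of $\ocM_{g,n}$.
\end{alephtheorem}

For $r=2$, the relations are those conjectured by Kazarian--Norbury \cite{KaNo24}. Let $K_d$ be the degree $d$ part of $\exp(\sum_{m>0}c_m\kappa_m)$, where $\exp(-\sum_{m>0}c_mu^m)=\sum_{k\ge0}(-1)^k(2k+1)!!\,u^k$.

\begin{alephtheorem}\label{ThmC}
If $n>0$ and $d>2g-2+n>0$, then $K_d=0$ in $R^d(\ocM_{g,n})$.
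\end{alephtheorem}

\subsection{Proof strategy and additional results}\label{ss:strategy}
Fix $r\geq2$, a stable pair $(g,n)$ with $n>0$, indices $a_1,\dots,a_n\in\{1,\dots,r-1\}$ and a degree $d$. Put
\[
|a|=a_1+\dots+a_n,\qquad D=\frac{(r+2)(g-1)+n+|a|}{r}.
\]
To a pair of one-forms $dx,dy$ one attaches a sum over stable graphs, whose vertices are colored by the zeros of $dx$ and whose weights are Gaussian integrals (Section~\ref{ss:curves}). Let $F(\epsilon,t)$ be the degree $d$ part of this sum for
\begin{equation}\label{eq:family}
dx=(z^r-\epsilon z+t)\frac{dz}{z},\qquad y=\frac1z,\qquad z\in\CC^*,
\end{equation}
with the form $z^{a_k-1}dz$ at the $k$-th leg. Set $F(t)=F(1,t)$. This is defined for $t$ outside the set
\[
\Sigma=\{t\in\CC: r^rt^{r-1}=(r-1)^{r-1}\},
\]
where $z^r-z+t$ has a multiple root. The negative $r$-spin relations are exactly the classes $F(0)$ with $d>D$. We prove two statements about the function $F$.

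\subsubsection{Limits}
There are $r$ colors for $t\ne0$, and only $r-1$ for $t=0$. The substitution $z=t\xi$ shows that the terms involving the additional color are divisible by $t$. A second substitution controls $F$ at infinity.

\begin{alephtheorem}\label{ThmD}
The function $F$ is holomorphic on $\CC\setminus\Sigma$, including at $t=0$, and $F(t)=O(|t|^{D-d})$ as $t\to\infty$.
\end{alephtheorem}

\subsubsection{The discriminant}
At a point of $\Sigma$ two zeros of $dx$ meet, and near them $x$ is a cubic polynomial in a suitable coordinate. The graph sum of a cubic is the formula which defines the $3$-spin relations.

\begin{alephtheorem}[see Proposition~\ref{prop:regular}]\label{ThmE}
For $t_0\in\Sigma$, the coefficients of the negative powers of $t-t_0$ in the Laurent expansion of $F$ lie in $\Ispin_{g,n}$.
\end{alephtheorem}

Theorem~\ref{ThmA} follows by applying the residue theorem to $F(t)\,dt/t$.

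\subsection{Some remarks}

\subsubsection{The proof of Genlik and Janda}
The argument of \cite{GJ26} passes through a shifted Chiodo CohFT. Its $R$-matrix is not computed in closed form, and its behavior as $t\to0$ is estimated using flatness equations and Harer stability. The relations of the Chiodo CohFT are then compared with $\Ispin$. This requires the convergence of arbitrary shifts, several specializations of ideals, and a theorem from a companion paper which extends \cite{Ja18} to CohFTs with vacuum.

We take two ideas from \cite{GJ26}. The polynomial $z^r-\epsilon z+t$ is, up to signs, their characteristic polynomial, and the dimension count which removes the additional color is theirs. The simplification comes from defining the deformation directly by \eqref{eq:family}. We never need to know that it is a CohFT or that it has a geometric meaning. The estimates reduce to a change of variable, and Theorem~\ref{ThmE} has a short direct proof, so none of the ingredients of the previous paragraph is used. We do not address the additional result of \cite{GJ26} that the Chiodo relations generate all of $\Ispin$.

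Beyond the standard rules of the strata algebra and basic complex analysis, the proof of Theorem~\ref{ThmA} has three inputs: the formula for the $3$-spin relations \cite{PPZ15}, the formula for the negative $r$-spin relations \cite{CGG25}, and the cubic normal form \cite{CFU57}.

\subsubsection{Other earlier work}
The graph sum of a spectral curve is due to Eynard \cite{Ey14} and Dunin-Barkowski--Orantin--Shadrin--Spitz \cite{DOSS14}. Curves with $x=\log z-z^r$ were related to Chiodo classes in \cite{LPSZ17}. The principle behind Theorem~\ref{ThmE} is Janda's \cite{Ja18}: near a general point of the discriminant, a theory is obtained from the $3$-spin theory and trivial summands by holomorphic operations which preserve relations. Milanov \cite{Mi14} had used a reduction to the $A_2$-singularity for intersection numbers. Clader--Janda \cite[Section 6.4]{ClJa18} pass from one degeneration of a graph sum to another by extension across codimension two, which plays a role similar to our use of residues.

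\subsubsection{Notation}
We extend scalars from $\QQ$ to $\CC$ without changing the notation. This is harmless, since a rational vector in the complex span of a rational subspace lies in that subspace. The degree $d$ part of a class is written $[\,\cdot\,]_d$. In a function of two points, a tilde marks the variables of the second point.

\subsection{Outline of the paper}
Section~\ref{sec:sums} defines the graph sums and proves three formal properties. Section~\ref{sec:relations} writes both systems of relations in this language. Theorems~\ref{ThmD} and~\ref{ThmE} are proved in Sections~\ref{sec:limits} and~\ref{sec:disc}, and are combined in Section~\ref{sec:main}. Appendix~\ref{app} checks our conventions against the closed formulas of \cite{CGG25}.

\section{Background on Graph Sums}\label{sec:sums}

\subsection{The strata algebra}
We follow \cite[Sections 0.2 and 0.3]{PPZ15}. Let $\mathsf G_{g,n}$ be the set of stable graphs of genus $g$ with $n$ legs. The finite-dimensional algebra $\strata_{g,n}$ has a basis of pairs $[\Gamma,\gamma]$. Here $\Gamma\in\mathsf G_{g,n}$, and $\gamma$ is a monomial in classes $\kappa_m$, $m>0$, at the vertices and $\psi_h$ at the half-edges. The degree $d(\fv)$ of $\gamma$ at a vertex $\fv$ of genus $g(\fv)$ and valence $n(\fv)$ must satisfy
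\begin{equation}\label{eq:dim}
d(\fv)\le 3g(\fv)-3+n(\fv),
\end{equation}
and all other monomials are zero. The degree of $[\Gamma,\gamma]$ is the number of edges plus $\sum_\fv d(\fv)$. At $\fv$ we set $\kappa_0=2g(\fv)-2+n(\fv)$.

An \emph{ideal} of $\strata$ is a system of ideals $\cI_{g,n}\subseteq\strata_{g,n}$ preserved by push-forward along all forgetful maps $p$ and gluing maps $\mathrm{gl}$. Thus $p_*$, $\mathrm{gl}_*$ and multiplication by $\psi$-classes descend to the quotients $\strata_{g,n}/\cI_{g,n}$.

\subsection{Graph sums and their variation}
For $f=\sum_{m\geq 0} f_mu^m$, write $\{f\}=\sum_{m\geq0} f_m\kappa_m$. If $f(0)\ne0$, set
\[
\sK(f)=f(0)^{-\kappa_0}\exp\bigl(-\{\log(f/f(0))\}\bigr).
\]
Let $C$ be a finite set of colors. Suppose we are given series $Y_i(u)$ with $Y_i(0)\neq0$ and $E_{ij}(u,\tilde u)=E_{ji}(\tilde u,u)$, for $i,j\in C$. For $L=L_1\otimes\dots\otimes L_n$ with $L_k\in\CC[\![u]\!]^C$, define
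\begin{equation}\label{eq:sum}
\Om^{Y,E}_{g,n}(L)=\sum_{\Gamma\in\mathsf G_{g,n}}\frac1{|\Aut\Gamma|}\sum_{c}
\Bigl[\Gamma,\ \prod_{\fv}\sK(Y_{c(\fv)})\prod_{k=1}^nL_{k,c(k)}(\psi_k)\prod_{\{h,h'\}}E_{c(h)c(h')}(\psi_h,\psi_{h'})\Bigr].
\end{equation}
Here $c$ runs over the $C$-colorings of the vertices, a leg or half-edge has the color of its vertex, and the last product is over the edges. Only finitely many coefficients of the series enter \eqref{eq:sum}. Multiplying $L_k$ by $f(u)$ multiplies the sum by $f(\psi_k)$.

The next lemma is the infinitesimal form of the usual translation and edge operations, cf.\ \cite[Section 2]{PPZ15}.

\begin{lemma}\label{lem:variation}
Let $\Om^\lambda=\Om^{Y-\lambda Z,\,E+\lambda H}$, where $Z\in\CC[\![u]\!]^C$ and $H$ has the same symmetry as $E$. Wherever $\Om^\lambda$ is defined,
\begin{equation}\label{eq:variation}
\begin{aligned}
\partial_\lambda\Om^\lambda_{g,n}(L)={}&p_*\Om^\lambda_{g,n+1}(L\otimes uZ)
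+\tfrac12\,\mathrm{gl}_*\Om^\lambda_{g-1,n+2}(L\otimes H)\\
&+\tfrac12\sum\mathrm{gl}_*\bigl(\Om^\lambda_{g_1,n_1+1}\otimes\Om^\lambda_{g_2,n_2+1}\bigr)(L\otimes H).
\end{aligned}
\end{equation}
The sum is over the ordered stable splittings of the genus and the markings, and $H$ is inserted at the two points which are glued.
\end{lemma}

\begin{proof}
We may take $\lambda=0$. Apply the Leibniz rule to \eqref{eq:sum}. Differentiating an edge factor selects an edge and places $H$ on it. Orienting this edge and cutting it gives either one stable graph or an ordered pair of stable graphs. This correspondence is bijective and respects automorphisms, so we obtain the two gluing terms.

Differentiating the factor of a vertex of color $i$ multiplies it by $\{Z_i/Y_i\}$. We compare this with the first term on the right of \eqref{eq:variation}. Write $\psi=\psi_{n+1}$. A graph in which the last leg lies on a trivalent vertex of genus $0$ contributes nothing, because of the factor $\psi$. The remaining graphs arise by adding a leg at a vertex of a graph in $\mathsf G_{g,n}$. At that vertex, we have
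\[
\kappa_m=p^*\kappa_m+\psi^m,\qquad \psi\,\psi_h=\psi\,p^*\psi_h,\qquad p_*\psi^{m+1}=\kappa_m\qquad(m\ge0).
\]
The first rule gives $\sK(Y_i)=p^*\sK(Y_i)/Y_i(\psi)$. The other two then give
\[
p_*\Bigl(\psi Z_i(\psi)\,\sK(Y_i)\prod_h\psi_h^{k_h}\Bigr)=\{Z_i/Y_i\}\,\sK(Y_i)\prod_h\psi_h^{k_h}.\qedhere
\]
\end{proof}

For one color, $E=H=0$, $Y=f(0)$ and $Z=f(0)-f$, Taylor's formula in $\lambda$ recovers the familiar identity
\begin{equation}\label{eq:translation}
\sK(f)=\sum_{m\ge0}\frac{f(0)^{-(2g-2+n+m)}}{m!}\,(p_m)_*\prod_{j=n+1}^{n+m}\psi_j\bigl(f(0)-f(\psi_j)\bigr),
\end{equation}
where $p_m$ forgets the last $m$ markings.

\subsection{The graph sum of a spectral curve}\label{ss:curves}
Let $dx$ and $dy$ be holomorphic one-forms on an open subset of the $z$-plane. Assume that $dx$ has finitely many zeros $\zeta_i$, $i\in C$, that they are simple, and that $dy$ does not vanish at them. Near $\zeta_i$, choose a coordinate $s_i$ with $x-x(\zeta_i)=s_i^2/2$. For a one-form $\phi=\sum_k f_ks_i^k\,ds_i$, put
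\[
\la\phi\ra_i=\sum_{k\ge0}(2k-1)!!\,f_{2k}\,u^k,\qquad \la\phi\ra=(\la\phi\ra_i)_{i\in C}.
\]
This is the saddle point expansion of $(2\pi u)^{-1/2}\int e^{-(x-x(\zeta_i))/u}\phi$, so it may be computed in any coordinate. Since $dx=s_i\,ds_i$, the definition gives the integration by parts formula
\begin{equation}\label{eq:parts}
\la f\,dx\ra=u\,\la df\ra.
\end{equation}
For a bidifferential which is holomorphic near $(\zeta_i,\zeta_j)$, we define $\la\,\cdot\,\ra_{ij}\in\CC[\![u,\tilde u]\!]$ by applying the bracket in each variable.

For a coordinate $w$, let $B_w=dw\,d\tilde w/(w-\tilde w)^2$. The difference
\begin{equation}\label{eq:B}
B_z-B_w=d\,\tilde d\log\frac{z-\tilde z}{w-\tilde w}
\end{equation}
is holomorphic along the diagonal. We may therefore set
\begin{equation}\label{eq:YE}
Y_i=\la dy\ra_i,\qquad E_{ij}=\la B_z-\delta_{ij}B_{s_i}\ra_{ij},
\end{equation}
and define
\[
\Om^{x,y}_{g,n}(\phi_1,\dots,\phi_n)=\Om^{Y,E}_{g,n}(\la\phi_1\ra\otimes\dots\otimes\la\phi_n\ra).
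\]
The kernel $B_z$, and hence this sum, is unchanged by a linear change of the coordinate $z$. If the forms depend holomorphically on parameters, then so do $\zeta_i$, $s_i$ and the coefficients of all brackets at $\zeta_i$, for as long as $\zeta_i$ remains a simple zero.

\begin{lemma}\label{lem:scaling}
The sum $\Om^{x,y}_{g,n}$ does not depend on the signs of the $s_i$. Multiplying $dx$ by $\alpha\in\CC^*$ and $dy$ by $\beta\in\CC^*$ near $\zeta_i$ multiplies each monomial term of \eqref{eq:sum} by
\[
\prod_{c(\fv)=i}\alpha^{g(\fv)-1-d(\fv)}\beta^{-(2g(\fv)-2+n(\fv))}.
\]
Doing so at all zeros multiplies $[\Om^{x,y}_{g,n}]_d$ by $\alpha^{g-1-d}\beta^{-(2g-2+n)}$.
\end{lemma}

\begin{proof}
Replacing $s_i$ by $\alpha^{1/2}s_i$ replaces $\la\phi\ra_i(u)$ by $\alpha^{-1/2}\la\phi\ra_i(u/\alpha)$, and does not change $B_{s_i}$. At a vertex $\fv$ of color $i$, the factor $Y_i(0)^{-\kappa_0}$ is multiplied by $(\alpha^{1/2}/\beta)^{2g(\fv)-2+n(\fv)}$. The half-edges contribute $\alpha^{-n(\fv)/2}$, and the substitution $u\mapsto u/\alpha$ contributes $\alpha^{-d(\fv)}$. This proves the displayed formula. The first claim is the case $\alpha^{1/2}=-1$, $\beta=1$. The last follows by summing the exponents over all vertices.
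\end{proof}

The following form of Eynard's factorization formula \cite{Ey14} converts $E$ into the edge term of an $R$-matrix action.

\begin{lemma}\label{lem:edge}
With $x'=dx/dz$, we have
\[
(u+\tilde u)E_{ij}=\delta_{ij}-\Bigl\la\frac{x'(z)-x'(\tilde z)}{z-\tilde z}\,dz\,d\tilde z\Bigr\ra_{ij}.
\]
\end{lemma}

\begin{proof}
Let $s=s_i(z)$, $\tilde s=s_j(\tilde z)$ and $\ell=\log(z-\tilde z)-\delta_{ij}\log(s-\tilde s)$. The function $\ell$ is holomorphic near $(\zeta_i,\zeta_j)$, and $E_{ij}=\la\partial_s\partial_{\tilde s}\ell\;ds\,d\tilde s\ra_{ij}$. Applying \eqref{eq:parts} in each variable, we get
\[
(u+\tilde u)E_{ij}=\la(s\partial_{\tilde s}+\tilde s\partial_s)\ell\;ds\,d\tilde s\ra_{ij}.
\]
The operator $s\partial_{\tilde s}+\tilde s\partial_s$ sends $\log(s-\tilde s)$ to $-1$. Since $s=x'(z)\,dz/ds$, and likewise for $\tilde s$, it sends $\log(z-\tilde z)$ to $-\frac{x'(z)-x'(\tilde z)}{z-\tilde z}\frac{dz}{ds}\frac{d\tilde z}{d\tilde s}$.
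\end{proof}

\section{Background on the $3$-spin and Negative $r$-spin Relations}\label{sec:relations}

\subsection{The $3$-spin relations}
We recall the formula of \cite[Section 0.4]{PPZ15}. Let $b_m=\frac{(6m)!}{(2m)!\,(3m)!}$ and
\[
\sA_0(u)=\sum_{m\geq0}b_m(-u)^m,\qquad \sA_1(u)=\sum_{m\ge0}\frac{1+6m}{1-6m}\,b_m(-u)^m.
\]
Let $a\in\{0,1\}^n$. Give each vertex of $\Gamma\in\mathsf G_{g,n}$ a variable $\zeta=\zeta_\fv$ with $\zeta^2=1$. Form the product of $\sK(\sA_0(\zeta u))$ at each vertex, $\zeta^{a_k}\sA_{a_k}(\zeta\psi_k)$ at the $k$-th leg, and
\[
\Delta(\psi,\tilde\psi)=\frac{\zeta+\tilde\zeta-\sA_0(\zeta\psi)\,\tilde\zeta\sA_1(\tilde\zeta\tilde\psi)-\zeta\sA_1(\zeta\psi)\,\sA_0(\tilde\zeta\tilde\psi)}{\psi+\tilde\psi}
\]
at each edge. (In \cite{PPZ15}, the vertex factor is written as in \eqref{eq:translation}.) Take the coefficient of $\prod_\fv\zeta_\fv^{g(\fv)-1}$, divide by $2^{h^1(\Gamma)}|\Aut\Gamma|$, and sum over $\Gamma$. The degree $d$ part of the result is denoted $\cR^d_{g,a}$.

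The ideal $\Ispin$ is generated by the classes $\cR^d_{g,a}$ with $n>0$ and $3d>g-1+|a|$. Up to nonzero scalars, these are the polar coefficients of the reconstruction of the shifted $3$-spin class \cite[Section 3]{PPZ15}, so this is the ideal considered in \cite{GJ26}.

\begin{proposition}\label{prop:cubic}
Let $x=w^3/3-\tau w$ and $y=w$ on the $w$-plane, with $\tau\neq0$. For $a\in\{0,1\}^n$ with $n>0$,
\[
\bigl[\Om^{x,y}_{g,n}(w^{a_1}dw,\dots,w^{a_n}dw)\bigr]_d=2^g(-576)^{-d}\,\tau^{(g-1+|a|-3d)/2}\,\cR^d_{g,a}.
\]
In particular, this graph sum is a polynomial in $\tau$ modulo $\Ispin$.
\end{proposition}

\begin{proof}
Rescaling $w$ by $\tau^{1/2}$ and using Lemma~\ref{lem:scaling} reduces the formula to $\tau=1$. The zeros of $dx$ are then $\zeta=\pm1$, and $x-x(\zeta)=\zeta\xi^2+\xi^3/3$ with $\xi=w-\zeta$. Expanding $e^{-\xi^3/3u}$ and integrating against $e^{-\zeta\xi^2/u}$ gives
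\[
\la dw\ra_\zeta=\frac1{\sqrt{2\zeta}}\sum_m b_m\Bigl(\frac{\zeta u}{576}\Bigr)^m,\qquad
\la\xi\,dw\ra_\zeta=\frac{\zeta}{\sqrt{2\zeta}}\sum_m\frac{12m}{1-6m}\,b_m\Bigl(\frac{\zeta u}{576}\Bigr)^m.
\]
Put $\rho=-1/576$. Using Lemma~\ref{lem:edge} and $\delta_{\zeta\tilde\zeta}=(\zeta+\tilde\zeta)(2\zeta)^{-1/2}(2\tilde\zeta)^{-1/2}$, we find
\[
\la w^{a_k}dw\ra_\zeta=(2\zeta)^{-1/2}\zeta^{a_k}\sA_{a_k}(\zeta\rho u),\qquad
E_{\zeta\tilde\zeta}=(2\zeta)^{-1/2}(2\tilde\zeta)^{-1/2}\rho\,\Delta(\rho u,\rho\tilde u).
\]
In degree $d$, the powers of $\rho$ combine to $\rho^d$. At a vertex $\fv$, the powers of $2\zeta$ combine to $(2\zeta)^{g(\fv)-1}$. Summing over $\zeta=\pm1$ thus extracts $2^{g(\fv)}$ times the coefficient of $\zeta^{g(\fv)-1}$ in the remaining factors. As $\sum_\fv g(\fv)=g-h^1(\Gamma)$, the formula follows.

The formula holds for both choices of $\tau^{1/2}$, so only integer powers of $\tau$ occur. The negative powers multiply generators of $\Ispin$.
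\end{proof}

\subsection{The negative $r$-spin relations}
The CohFT $\Th^{r,\epsilon}$ has a state space with basis $v_1,\dots,v_{r-1}$ and pairing $\eta(v_a,v_b)=\delta_{a+b,r}$. For $\epsilon\ne0$, let $\omega$, $R$ and $\mathbf v$ be its topological part, $R$-matrix and vacuum vector. Its unit is $\mathbf 1=\mathbf v(0)$, and its strata-valued reconstruction is
\[
\Th^{r,\epsilon,\strata}=RT\omega,\qquad T(u)=u\bigl(\mathbf 1-R^{-1}(u)\mathbf v(u)\bigr),
\]
with the actions of \cite[Section 2]{PPZ15}. By definition, $\cI^{\Th^{r,\epsilon}}$ is generated by the coefficients of the negative powers of $\epsilon$ in the classes $\Th^{r,\epsilon,\strata}_{g,n}(v_{a_1}\otimes\dots\otimes v_{a_n})$ with $n>0$. The series $R$ and $\mathbf v$ are computed in \cite{CGG25}, and are identified there with integrals on a spectral curve.

\begin{proposition}[{\cite[Theorems B and D]{CGG25}}]\label{prop:CGG}
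Let $x=z^r/r-\epsilon z$ and $y=1/z$. The normalized idempotents $\widetilde e_i$ of $\Th^{r,\epsilon}$, which are orthonormal for $\eta$, can be indexed by the zeros $\zeta_i$ of $dx$ so that
\[
\eta\bigl(R^{-1}(u)v_a,\widetilde e_i\bigr)=\la z^{a-1}dz\ra_i,\qquad
\eta\bigl(R^{-1}(u)\mathbf v(u),\widetilde e_i\bigr)=\la dy\ra_i.
\]
\end{proposition}

The sign of $y$ is opposite in \cite{CGG25}. By Lemma~\ref{lem:scaling}, such signs do not affect the ideal. Appendix~\ref{app} verifies the statement with the signs given here.

\begin{corollary}\label{cor:theta}
In the notation of Section~\ref{ss:strategy}, we have $\bigl[\Th^{r,\epsilon,\strata}_{g,n}(v_{a_1}\otimes\dots\otimes v_{a_n})\bigr]_d=F(\epsilon,0)$.
\end{corollary}

\begin{proof}
Expand $RT\omega$ in the basis $\widetilde e_i$. The leg factors are $\la z^{a_k-1}dz\ra_i$. Since $\eta(\mathbf 1,\widetilde e_i)=Y_i(0)$, the theory $\omega$ is diagonal with values $Y_i(0)^{-(2g-2+n)}$, and $T$ has components $u(Y_i(0)-Y_i(u))$. By \eqref{eq:translation}, the vertex factor is $\sK(Y_i)$. The edge factor is
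\[
\frac{1}{u+\tilde u}\Bigl(\delta_{ij}-\sum_{a=1}^{r-1}\la z^{a-1}dz\ra_i\,\la\tilde z^{r-a-1}d\tilde z\ra_j\Bigr),
\]
which equals $E_{ij}$ by Lemma~\ref{lem:edge}, because $x'=z^{r-1}-\epsilon$.
\end{proof}

\section{Limits of the Graph Sum as $t\to0$ and $t\to\infty$}\label{sec:limits}

We return to the family \eqref{eq:family}. The substitution $(z,\epsilon,t)\mapsto(\mu z,\mu^{r-1}\epsilon,\mu^rt)$ multiplies $dx$, $dy$ and $z^{a-1}dz$ by $\mu^r$, $\mu^{-1}$ and $\mu^a$. Lemma~\ref{lem:scaling} therefore gives
\begin{equation}\label{eq:homogeneity}
F(\mu^{r-1}\epsilon,\mu^rt)=\mu^{r(D-d)}F(\epsilon,t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
For $t\notin\Sigma\cup\{0\}$, the roots of $z^r-z+t$ are simple and nonzero, so $F$ is holomorphic there. For the same reason, $F(\epsilon,1)$ is holomorphic near $\epsilon=0$. Taking $\mu^r=t$ in \eqref{eq:homogeneity}, we obtain
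\[
F(t)=\mu^{r(D-d)}F(\mu^{1-r},1)=O(|t|^{D-d})\qquad\text{as }t\to\infty.
\]

It remains to consider small $t\ne0$. There is one root $\zeta_0$ near $0$, and the other roots converge to the simple roots of $z^{r-1}-1$. The colorings which avoid the color $0$ thus add up to a function which is holomorphic at $t=0$, with value $F(0)$. We show that every other term is divisible by $t$.

Near $\zeta_0$, use the coordinate $\xi=z/t$. Then
\[
dx=t\cdot(t^{r-1}\xi^r-\xi+1)\frac{d\xi}{\xi},\qquad dy=t^{-1}\cdot d(1/\xi),\qquad z^{a-1}dz=t^a\cdot\xi^{a-1}d\xi.
\]
Moreover, $B_z=B_\xi$ when both points are near $\zeta_0$, and
\[
B_z=t\cdot\frac{d\xi\,d\tilde z}{(t\xi-\tilde z)^2}
\]
when the second point is near another root. Remove the displayed prefactors $t$, $t^{-1}$, $t^a$ and $t$. The forms which remain are holomorphic at $(t,\xi)=(0,1)$. At this point the first has a simple zero and the second does not vanish. The terms of the graph sum built from them are therefore holomorphic at $t=0$.

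Now restore the prefactors, using Lemma~\ref{lem:scaling} with $\alpha=t$ and $\beta=t^{-1}$. Each monomial term is multiplied by $t^N$, where
\begin{equation}\label{eq:N}
N=\sum_{c(\fv)=0}\bigl(3g(\fv)-3+n(\fv)-d(\fv)\bigr)+\sum_{c(k)=0}a_k+\#\{\text{edges with exactly one end of color }0\}.
\end{equation}
The first sum is nonnegative by \eqref{eq:dim}. If all vertices have color $0$, the second sum is positive, because $n>0$. If some but not all vertices have color $0$, the last term is positive, because the graph is connected. Hence $N\ge1$ whenever the color $0$ occurs.
\end{proof}

\section{Behavior of the Graph Sum along the Discriminant}\label{sec:disc}

Set $\epsilon=1$ and fix $t_0\in\Sigma$. Let $\cO$ be the ring of germs of holomorphic functions of $t$ at $t_0$. Consider an $\strata_{g,n}$-valued holomorphic function on a punctured neighborhood of $t_0$. We call it \emph{regular} if its image in $\strata_{g,n}/\Ispin_{g,n}$ extends holomorphically to $t_0$. Equivalently, the coefficients of its principal part lie in $\Ispin_{g,n}$. Since $\Ispin$ is an ideal, regularity is preserved by $\cO[\psi_1,\dots,\psi_n]$-linear combinations, by $p_*$, and by gluing one or two regular classes.

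\subsection{The cubic normal form}
A multiple root $z_0$ of $z^r-z+t_0$ satisfies $rz_0^{r-1}=1$, and hence $z_0=rt_0/(r-1)$. So it is unique and nonzero. It is exactly a double root, as $r(r-1)z_0^{r-2}\ne0$.

We use the following classical fact \cite{CFU57}, which is the versality of the unfolding of $w^3$ (see also \cite[Section 8]{AGV85}). If $x(t,z)$ is holomorphic near $(t_0,z_0)$ and $\partial_zx(t_0,z)$ has a zero of order exactly two at $z_0$, then
\[
x=\frac{w^3}3-\tau(t)w+\sigma(t).
\]
Here $\tau,\sigma\in\cO$ with $\tau(t_0)=0$, and $w(t,z)$ is holomorphic with $w=0$ and $\partial_zw\neq0$ at $(t_0,z_0)$.

For $t\ne t_0$ near $t_0$, we thus have two colors $+$ and $-$, located at $w=\pm\sqrt\tau$. For each of the other $r-2$ colors $j$, the root $\zeta_j$ and a coordinate $s_j$, which we fix, are holomorphic at $t_0$.

\subsection{Admissible forms}
An \emph{admissible form} consists of a germ $f(t,z)\,dz$, with $f$ holomorphic at $(t_0,\zeta)$, for each of the $r-1$ distinct roots $\zeta$ of $z^r-z+t_0$. Admissible bidifferentials are defined in the same way at pairs of roots. Let $\varphi_1,\dots,\varphi_r$ be the forms $dw$ and $w\,dw$ at $z_0$ and the forms $ds_j$ at the simple roots, each taken to be zero at all other roots. Let $\Lambda$ be the $\cO[\![u]\!]$-module spanned by $\la\varphi_1\ra,\dots,\la\varphi_r\ra$.

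\begin{lemma}\label{lem:lattice}
The bracket of an admissible form lies in $\Lambda$. The bracket of an admissible bidifferential is an $\cO[\![u,\tilde u]\!]$-linear combination of the tensors $\la\varphi_k\ra\otimes\la\varphi_l\ra$.
\end{lemma}

\begin{proof}
We have $dx=(w^2-\tau)\,dw$ near $z_0$, and $dx=s_j\,ds_j$ near $\zeta_j$. By Weierstrass division, an admissible form can be written as $\phi=\sum_kf_k\varphi_k+f\,dx$, with $f_k\in\cO$ and $f$ holomorphic. By \eqref{eq:parts},
\[
\la\phi\ra=\sum_kf_k\la\varphi_k\ra+u\la df\ra.
\]
The form $df$ is again admissible, and iteration proves the first claim. Division is holomorphic in parameters, so the second claim follows by treating the two variables in turn.
\end{proof}

\subsection{Regularity}
The forms $z^{a-1}dz$ are admissible. Theorem~\ref{ThmE} is therefore a special case of the following statement.

\begin{proposition}\label{prop:regular}
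Let $Y$ and $E$ be the series \eqref{eq:YE} of the family \eqref{eq:family}. For $n>0$ and $L_1,\dots,L_n\in\Lambda$, the class $\Om^{Y,E}_{g,n}(L_1\otimes\dots\otimes L_n)$ is regular.
\end{proposition}

\begin{proof}
We join $(Y,E)$ by a line segment to a pair $(Y^0,E^0)$ built from the cubic. Let $\nu\neq0$ be the value of $dy/dw$ at $(t_0,z_0)$. Let $\theta$ be the admissible form which equals $\nu\,dw$ at $z_0$ and $dy$ at the simple roots. Set
\[
Y^0=\la\theta\ra,\qquad
E^0_{ij}=\begin{cases}\la B_w-\delta_{ij}B_{s_i}\ra_{ij}&\text{if }i,j\in\{+,-\},\\0&\text{otherwise,}\end{cases}
\]
and
\[
Z=Y^0-Y,\qquad H=E-E^0,\qquad \Om^\lambda=\Om^{Y^0-\lambda Z,\,E^0+\lambda H}.
\]
Then $Z=\la\theta-dy\ra$. Likewise, $H$ is the bracket of the bidifferential which equals $B_z-B_w$ at $(z_0,z_0)$, equals $B_z-B_{s_j}$ at $(\zeta_j,\zeta_j)$, and equals $B_z$ at pairs of distinct roots of $z^r-z+t_0$. This bidifferential is admissible by \eqref{eq:B}. So Lemma~\ref{lem:lattice} applies to both $Z$ and $H$.

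Continuation around $t_0$ can only exchange the colors $\pm$ and change the signs of $s_\pm$. As in Lemma~\ref{lem:scaling}, neither affects $\Om^\lambda_{g,n}(L)$, which is therefore single-valued in $t$.

\smallskip
\emph{Step 1: regularity at $\lambda=0$.} By linearity over $\cO[\![u]\!]$, we may assume that each $L_k$ is one of the $\la\varphi_l\ra$. By the definition of $E^0$, only two kinds of colored graphs contribute. The first kind has a single vertex, of a color $j\neq\pm$, and no edges. Its contribution is holomorphic at $t_0$. The second kind uses only the colors $\pm$. These graphs contribute zero unless every $L_k$ is $\la dw\ra$ or $\la w\,dw\ra$. In that case they add up to $\nu^{-(2g-2+n)}$ times the graph sum of Proposition~\ref{prop:cubic}, which is a polynomial in $\tau(t)$ modulo $\Ispin$.

\smallskip
\emph{Step 2: regularity of all derivatives at $\lambda=0$.} We show by induction on $m$ that $\partial_\lambda^m\Om^\lambda_{g,n}(L)|_{\lambda=0}$ is regular, simultaneously for all $g$, all $n>0$ and all $L_k\in\Lambda$. The case $m=0$ is Step 1. Differentiate \eqref{eq:variation} $m$ times, and expand $uZ$ and $H$ by Lemma~\ref{lem:lattice}. This expresses the derivative of order $m+1$ through derivatives of order at most $m$ with insertions in $\Lambda$, using only operations which preserve regularity.

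\smallskip
\emph{Step 3: passage to $\lambda=1$.} For every color $i$, the ratio $Z_i(0)/Y^0_i(0)=1-(dy/\theta)(\zeta_i)$ tends to $0$ as $t\to t_0$. Fix $g$, $n$ and $L$. On a sufficiently small punctured disc around $t_0$, these ratios have absolute value less than $1/2$. Hence $\Om^\lambda_{g,n}(L)$ is holomorphic in $(\lambda,t)$ for $|\lambda|<2$ and $t$ in such a disc.

For $k>0$, the coefficient of $(t-t_0)^{-k}$ is then a holomorphic function of $\lambda$ on $|\lambda|<2$. By Step 2, all of its Taylor coefficients at $\lambda=0$ lie in the finite-dimensional space $\Ispin_{g,n}$. So does its value at $\lambda=1$, where $\Om^\lambda=\Om^{Y,E}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We prove Theorem~\ref{ThmA} together with an explicit expression for each relation.

\begin{theorem}\label{thm:main}
Let $r\geq2$. The ideal $\cI^{\Th^{r,\epsilon}}$ is generated by the classes $F(0)$ with $n>0$ and $d>D$. Each of them satisfies
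\begin{equation}\label{eq:residue}
F(0)=-\sum_{t_0\in\Sigma}\Res_{t=t_0}F(t)\,\frac{dt}{t}\qquad\text{in }\strata_{g,n},
\end{equation}
and every residue on the right lies in $\Ispin_{g,n}$. Consequently, $\cI^{\Th^{r,\epsilon}}\subseteq\Ispin$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:theta} and \eqref{eq:homogeneity},
\[
\bigl[\Th^{r,\epsilon,\strata}_{g,n}(v_{a_1}\otimes\dots\otimes v_{a_n})\bigr]_d=\epsilon^{r(D-d)/(r-1)}F(0).
\]
The exponent is negative exactly when $d>D$, which proves the first claim. For such $d$, Theorem~\ref{ThmD} says that $F$ is holomorphic on $\CC\setminus\Sigma$ and tends to $0$ at infinity. The residue theorem gives \eqref{eq:residue}. Since $1/t$ is holomorphic at each $t_0\in\Sigma$, Theorem~\ref{ThmE} shows that the residues vanish modulo $\Ispin_{g,n}$. Thus the ideal $\Ispin$ contains all generators of $\cI^{\Th^{r,\epsilon}}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmB} and~\ref{ThmC}]
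The ideal $\Ispin$ vanishes in Chow by \cite{Ja17}, so Theorem~\ref{ThmA} implies Theorem~\ref{ThmB}. For $r=2$, $\epsilon=1$ and $t=0$, there is a single color, with coordinate $s=z-1$. Then $E=0$, $\la dz\ra=1$ and $Y=-\sum_k(2k+1)!!\,u^k$. Hence $F(0)=(-1)^{n+d}K_d$ and $D=2g-2+n$, which gives Theorem~\ref{ThmC}.
\end{proof}

\begin{remark}
The relations of \cite{CGG25} include the case $n=0$, $D<d<3g-3$, and the proof covers these directly. If all vertices have color $0$, then \eqref{eq:N} equals $3g-3-d>0$, so Theorem~\ref{ThmD} remains true. Lemma~\ref{lem:variation} with $Z=Y$ and $H=0$ gives $(2g-2)\Om^{Y,E}_{g,0}=p_*\Om^{Y,E}_{g,1}(uY)$, so Theorem~\ref{ThmE} follows from Proposition~\ref{prop:regular} with $n=1$.
\end{remark}

\appendix

\section{The $R$-matrix and vacuum vector of $\Th^{r,\epsilon}$}\label{app}

We deduce Proposition~\ref{prop:CGG} from the closed formulas of \cite{CGG25}. Let $x=z^r/r-\epsilon z$, fix $\zeta$ with $\zeta^{r-1}=\epsilon$, and put $I_k=\la z^kdz\ra_\zeta$ for $k\in\mathbb Z$. Differentiation under the integral sign and \eqref{eq:parts} give
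\begin{equation}\label{eq:I}
I_{k+1}=(\zeta+u\partial_\epsilon)I_k,\qquad I_{k+r-1}=\epsilon I_k+ku\,I_{k-1}.
\end{equation}
The idempotents of $\Th^{r,\epsilon}$ are the vectors $-\frac1{r-1}\sum_a\zeta^{-a-1}v_a$ \cite[Proposition 3.5]{CGG25}. They normalize to $\widetilde e=x''(\zeta)^{-1/2}\sum_a\zeta^{r-1-a}v_a$.

\subsection{The $R$-matrix}
The formula for $R^{-1}$ preceding \cite[Theorem B]{CGG25} says that, for $0\le a\le r-2$,
\begin{equation}\label{eq:P}
\eta(R^{-1}v_{a+1},\widetilde e)=\frac{\zeta^{a}}{\sqrt{x''(\zeta)}}\sum_{m\geq0}P_m(r,a)\Bigl(\frac{u}{(1-r)\zeta^r}\Bigr)^m.
\end{equation}
The numbers $P_m(r,a)$ are those of \cite{PPZ19}. They are characterized by $P_0=1$ and
\[
P_m(r,a)-P_m(r,a-1)=\bigl(rm-\tfrac r2-a\bigr)P_{m-1}(r,a-1)\quad(1\le a\le r-1),\qquad P_m(r,r-1)=P_m(r,0).
\]
By homogeneity, $I_a$ has an expansion of the shape \eqref{eq:P}, with leading coefficient $1$. The first identity in \eqref{eq:I}, and the second with $k=0$, say that its coefficients satisfy these two equations. Hence $\eta(R^{-1}v_{a+1},\widetilde e)=I_a$.

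\subsection{The vacuum vector}
The formula for $\mathbf v$ in the same place is $\mathbf v=-\sum_{a=1}^{r-1}h_av_a$, where
\[
h_a=\sum_{m\ge0}\frac{(rm+r-1-a)!}{m!\,r^m}\,\frac{u^{(r-1)m+r-2-a}}{\epsilon^{rm+r-1-a}}\quad(0\le a\le r-2),\qquad h_{r-1}=\frac{h_0}{\epsilon}.
\]
Comparing coefficients shows that $u(\epsilon\partial_\epsilon-1)h_a+\epsilon h_{a-1}=\delta_{a,r-1}$ for $1\le a\le r-1$. Let $\mathcal D=\epsilon(\zeta+u\partial_\epsilon)-u$. By \eqref{eq:I},
\[
\mathcal D\Bigl(\sum_{a=1}^{r-1}h_aI_{a-1}\Bigr)=I_{r-2}=\mathcal D I_{-2}.
\]
Modulo $u$, the operator $\mathcal D$ is multiplication by $\epsilon\zeta\ne0$, so it is injective on power series in $u$. Therefore $\eta(R^{-1}\mathbf v,\widetilde e)=-\sum_ah_aI_{a-1}=-I_{-2}=\la dy\ra_\zeta$.

\end{document}
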